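\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide, enumerate}

\title[The support of the bifurcation current]{The support of the bifurcation current of a family of M\"obius groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pu}{\mathbb{P}^1}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb C)}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb C)}
\newcommand{\tbif}{T_{\mathrm{bif}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\length}{length}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
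\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}{Theorem}

\begin{document}

\begin{abstract}
Given a holomorphic family of non-elementary representations of a finitely generated group into $\mathrm{PSL}(2,\mathbb C)$ and a random walk on the group, Deroin and Dujardin defined a bifurcation current and proved that its support is the bifurcation locus. We give a short proof of their theorem, based on the submean inequality and on the classical theorems of Furstenberg and Kesten. The main step is an inequality which bounds the Nevanlinna characteristic of each element of the group in terms of the defect of harmonicity of the Lyapunov exponent.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of DeMarco \cite{demarco}, a holomorphic family of rational maps is stable exactly where its Lyapunov exponent is pluriharmonic. Deroin and Dujardin \cite{dd} found the counterpart of this theorem on the Kleinian side of Sullivan's dictionary. The aim of this note is to give an elementary proof of their result.

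\medskip

Here is the setting. Let $G$ be a finitely generated group, $\La$ a connected complex manifold, and $(\rho_\la)_{\la\in\La}$ a holomorphic family of non-elementary representations of $G$ into $\PSL$. We write $g_\la$ for $\rho_\la(g)$. A parameter is \emph{stable} if it has a neighborhood on which no $g_\la$ changes type, and the other parameters form the \emph{bifurcation locus}. Let $\mu$ be a probability measure on $G$ with an exponential moment, whose support generates $G$ as a semigroup. The Lyapunov exponent
\[
\chi(\la)=\lim_{n\to\infty}\frac1n\int\log\norm{g_\la}\,d\mu^n(g),
\]
where $\mu^n$ is the $n$th convolution power of $\mu$, is plurisubharmonic (psh), and the \emph{bifurcation current} is $\tbif=dd^c\chi$.

\begin{theo}[Deroin--Dujardin]\label{theo:support}
Under these assumptions, $\supp(\tbif)$ is the bifurcation locus.
\end{theo}

We also recover the extension, given in \cite[\S 3.3]{dd}, to families containing some elementary representations (Theorem \ref{thm:elementary}).

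The difficulty is to pass from the pluriharmonicity of $\chi$, which concerns typical long words, to the behavior of every single element of $G$. In \cite{dd} this is done in four steps. The spectral gap of the transition operator, combined with a study of currents on $\La\times\pu$, bounds the average volume of the graphs $\la\mapsto g_\la(z_0)$. Bishop's compactness theorem then produces a holomorphic family of maps from the Poisson boundary to $\pu$. Double ergodicity and the persistence of intersections turn it into a holomorphic motion of the limit set, away from a discrete set of parameters. Finally stability is deduced from this motion, and the exceptional set is removed by J\o rgensen's theorem. The only other proof known to us is Martin-Baillon's \cite{mb}, which applies in higher rank and follows the same scheme.

\medskip

We replace these constructions by one inequality. For a holomorphic disk $\varphi:\overline\dd\to\La$ (that is, a map holomorphic near the closed unit disk) and a locally bounded psh function $u$, put
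\begin{equation}\label{eq:defect}
D(u)=\frac1{2\pi}\int_0^{2\pi}u(\varphi(e^{i\theta}))\,d\theta-u(\varphi(0))\geq0 .
\end{equation}
For $g\in G$, let $H(g)=D(\la\mapsto\log\norm{g_\la})$. Up to a bounded term, this is the Nevanlinna characteristic of the curve $\zeta\mapsto[g_{\varphi(\zeta)}]\in\mathbb P^3$.

\begin{theo}\label{theo:estimate}
For every parameter there are a neighborhood $V$ and a constant $C$ with the following property. For every holomorphic disk in $V$, every $a\in G$ and every $m\geq1$ such that $\mu^m(a)>0$,
\[
H(a)\leq 12\,C+\frac{3m}{\mu^m(a)}\,D(\chi).
\]
\end{theo}

If $\chi$ is pluriharmonic then $D(\chi)=0$, so $H$ is bounded on the whole group. The type of a M\"obius transformation can be read from the growth of its powers, and stability follows in a few lines.

The idea behind Theorem \ref{theo:estimate} is as follows. The function $H$ is non-negative, and along the random walk it is superadditive up to errors of bounded expectation. Hence, when $D(\chi)=0$, its average over words of any given length is bounded. But in a random word of suitable length, $a$ occurs exactly once with a probability which is bounded below independently of $a$. The whole word then inherits the characteristic of $a$, so $H(a)$ cannot be large.

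\medskip

Several ingredients come from earlier work. The bound on the average of $H$ is a version of the first step of \cite{dd}, which has an antecedent in \cite{df}. The control of the errors (Proposition \ref{prop:cancellation}) is a known type of estimate, called a deviation inequality in \cite{ms}; we prove it directly, using Le Page's method of small negative moments \cite{lepage}. That every finite pattern in a random sequence leaves its mark is the principle by which Kunz and Souillard \cite{ks} determined the spectrum of random Schr\"odinger operators, and singling out prescribed blocks of a random walk is also the starting point of Gou\"ezel's method of pivots \cite{gouezel}. What appears to be new is Theorem \ref{theo:estimate}, and the use of the positivity of $H$ to get from averages to individual elements.

\medskip

Section \ref{sec:prelim} fixes the notation, states the results that we quote, and establishes the deviation inequality. Theorems \ref{theo:estimate} and \ref{theo:support} are proved in Section \ref{sec:current}. Section \ref{sec:comments} contains two comments.

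\section{Preliminaries}\label{sec:prelim}

\subsection{M\"obius transformations}
We use the Hermitian norm on $\cc^2$ and the associated operator norm. The norm $\norm\gamma$, the spectral radius $r(\gamma)$ and the squared trace of $\gamma\in\PSL$ are those of a lift to $\SL$. For every unit vector $Z$ we have
\[
1\leq r(\gamma)\leq\norm\gamma=\norm{\gamma^{-1}}
\quad\text{and}\quad
\norm\gamma^{-1}\leq\norm{\gamma Z}\leq\norm\gamma .
\]
There are four \emph{types}: the identity, parabolic ($\tr^2\gamma=4$ and $\gamma\neq\id$), elliptic ($\tr^2\gamma\in[0,4)$) and loxodromic ($\tr^2\gamma\notin[0,4]$, or equivalently $r(\gamma)>1$). If $\gamma$ is not loxodromic then $\norm{\gamma^k}=O(k)$, and if it is parabolic then $\norm{\gamma^k}\to\infty$. A subgroup of $\PSL$ is \emph{elementary} if it is bounded or preserves a set of one or two points of $\pu$. The other subgroups are unbounded and have no finite orbit on $\pu$.

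The \emph{cancellation} in a product is the quantity
\[
c(\gamma,\gamma')=\log\norm\gamma+\log\norm{\gamma'}-\log\norm{\gamma\gamma'}\geq0 .
\]
The next lemma is a matrix form of the Ptolemy-type inequality of hyperbolic space \cite{ns}.

\begin{lem}\label{lem:ptolemy}
Let $B\in\SL$, let $X$ be a $2\times2$ matrix, and let $Y$ be a $2\times2$ matrix or a column vector. Then
\[
\norm{XB}\norm{BY}\leq\norm B\norm{XBY}+\norm X\norm Y .
\]
\end{lem}

\begin{proof}
For rows $\xi_1,\xi_2$ and columns $z_1,z_2$, the matrix $(\xi_iBz_j)$ has determinant $\det(\xi_1,\xi_2)\det(z_1,z_2)$. Therefore
\[
\abs{\xi_1Bz_1}\abs{\xi_2Bz_2}\leq\abs{\xi_2Bz_1}\abs{\xi_1Bz_2}+\norm{\xi_1}\norm{\xi_2}\norm{z_1}\norm{z_2}.
\]
Put $\xi_1=\xi X$ and $z_2=Yz$, and take the supremum over $\xi,\xi_2,z_1,z$ of norm $1$.
\end{proof}

\subsection{Holomorphic families}
A family of representations $\rho_\la:G\to\PSL$ is holomorphic if every map $\la\mapsto g_\la$ is.

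\begin{defi}
The stability locus $\mathrm{Stab}$ is the set of parameters having a neighborhood on which, for every $g\in G$, the type of $g_\la$ is constant. The bifurcation locus is $\mathrm{Bif}=\La\setminus\mathrm{Stab}$.
\end{defi}

In \cite{dd} it is assumed in addition that $\rho_\la$ is faithful for generic $\la$ and that the $\rho_\la$ are not all conjugate. For such a family of non-elementary representations, a theorem of Sullivan \cite{sullivan} and Bers \cite{bers} says that $\la_0\in\mathrm{Stab}$ if and only if $\rho_\la$ is quasiconformally conjugate to $\rho_{\la_0}$ for all $\la$ near $\la_0$. Both descriptions of stability are used in \cite{dd}. Our proofs need neither this theorem nor the two additional assumptions.

\subsection{Random products}
Throughout, $\mu$ is a probability measure whose support generates $G$ as a semigroup, and we assume that every parameter has a neighborhood $V$ such that
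\begin{equation}\label{eq:moment}
\int\sup_{\la\in V}\norm{g_\la}^\sigma d\mu(g)<\infty\quad\text{for some }\sigma>0 .
\end{equation}
This holds if $\int e^{s\length(g)}d\mu(g)<\infty$ for some $s>0$, since $\log\norm{g_\la}=O(\length(g))$ locally uniformly. It also holds if $\int\norm{g_\la}^\sigma d\mu(g)$ is locally bounded, by the submean inequality for the psh functions $\norm{g_\la}^\sigma$. So \eqref{eq:moment} covers both forms of the moment condition in \cite[\S 3.3]{dd}.

Let $g_1,g_2,\ldots$ be independent with law $\mu$, and let $l_n=g_n\cdots g_1$, which has law $\mu^n$ (for $n=0$, the Dirac mass at the identity). The following theorem is all that we need from the theory of random matrices. See \cite[Chapter 4]{bq} for a treatment which includes complex matrices and the uniformity in {\em ii}.

\begin{thm}[Furstenberg--Kesten \cite{fk}, Furstenberg \cite{furstenberg}]\label{thm:furstenberg}
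Fix $\la\in\La$.
\begin{enumerate}[i.]
\item Almost surely, $\frac1n\log\norm{\rho_\la(l_n)}\to\chi(\la)$.
\item If $\rho_\la$ is non-elementary, then $\chi(\la)>0$ and $\frac1n\ee\log\norm{\rho_\la(l_n)Z}\to\chi(\la)$, uniformly over unit vectors $Z\in\cc^2$.
\end{enumerate}
\end{thm}

We deduce that multiplying a fixed matrix by a random one causes bounded cancellation on average.

\begin{prop}\label{prop:cancellation}
Assume that $\rho_{\la_0}$ is non-elementary. There are a neighborhood $V$ of $\la_0$ and a constant $C$ such that for all $\la\in V$, $n\geq0$ and $\gamma\in\PSL$,
\[
\ee\,c(\rho_\la(l_n),\gamma)\leq C\quad\text{and}\quad\ee\,c(\gamma,\rho_\la(l_n))\leq C .
\]
\end{prop}

\begin{proof}
Write $\gamma_k=\rho_\la(g_k)$ and $L_k=\rho_\la(l_k)$, and let $Z$ denote a unit vector. By Theorem \ref{thm:furstenberg} there is an $N$ such that, at $\la_0$, $\ee\log\norm{L_NZ}\geq1$ for all $Z$. Since $e^{-x}\leq1-x+x^2e^{\abs x}$ and $\abs{\log\norm{L_NZ}}\leq\log\norm{L_N}$, condition \eqref{eq:moment} gives
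\[
\ee\norm{L_NZ}^{-\alpha}\leq1-\alpha+O(\alpha^2)\quad\text{as }\alpha\to0^+,
\]
uniformly in $Z$. Fix $0<\alpha\leq\min(1,\sigma)$ for which the right hand side is less than $1$. The left hand side is continuous in $(\la,Z)$ by dominated convergence, so it is at most some $\kappa<1$ for all $Z$ and all $\la$ in a neighborhood $V$ of $\la_0$. We may assume that $M=\int\sup_V\norm{g_\la}^\alpha d\mu$ is finite. By independence, the sequence $s_k=\sup_Z\ee\norm{L_kZ}^{-\alpha}$ is submultiplicative. As $s_1\leq M$ and $s_N\leq\kappa$, we get $\sum_{k\geq0}s_k\leq S:=NM^N/(1-\kappa)$ on $V$.

Now let $R_k=\norm{L_k}/\norm{L_kZ}$. Apply Lemma \ref{lem:ptolemy} to $(X,B,Y)=(\gamma_{k+1},L_k,Z)$ and divide by $\norm{L_kZ}\norm{L_{k+1}Z}$. This yields
\[
R_{k+1}\leq R_k+\frac{\norm{\gamma_{k+1}}}{\norm{L_kZ}\norm{L_{k+1}Z}}\leq R_k+\frac{\norm{\gamma_{k+1}}^2}{\norm{L_kZ}^2}.
\]
Since $R_0=1$, $t\mapsto t^{\alpha/2}$ is subadditive, and $\gamma_{k+1}$ is independent of $L_k$, it follows that $\ee R_n^{\alpha/2}\leq1+MS$. By Jensen's inequality, $\ee\log R_n\leq C:=\frac2\alpha\log(1+MS)$.

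Given $\gamma$, choose a unit vector $Z'$ with $\norm{\gamma Z'}=\norm\gamma$ and take $Z=\gamma Z'/\norm\gamma$. Then $\norm{L_n\gamma}\geq\norm\gamma\norm{L_nZ}$, that is, $c(L_n,\gamma)\leq\log R_n$. This proves the first inequality. Since $c(\gamma,L_n)=c(L_n^{-1},\gamma^{-1})$, the second one follows, after adjusting $V$ and $C$, by applying the first to the image of $\mu$ under $g\mapsto g^{-1}$, which satisfies the same assumptions.
\end{proof}

The easy half of Theorem \ref{theo:support} rests on a weak form of the law of large numbers for the spectral radius \cite{guivarch,as}. In $\SL$ it has a quick proof, in the spirit of the avalanche principle \cite{gs}.

\begin{lem}\label{lem:radius}
For every $\la$, $\frac1{2n}\int\log r(g_\la)\,d\mu^{2n}(g)\to\chi(\la)$.
\end{lem}

\begin{proof}
The upper bound is clear from $r\leq\norm\cdot$. Let $A,B\in\SL$ be lifts of two independent copies of $\rho_\la(l_n)$. The Cayley--Hamilton theorem gives $ABA=\tr(AB)A-B^{-1}$, so by Lemma \ref{lem:ptolemy},
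\[
\norm{AB}\norm{BA}\leq\norm B\norm{ABA}+\norm A^2\leq4\,r(AB)\max(\norm A,\norm B)^2 .
\]
Fix $\e>0$. Both $AB$ and $BA$ are lifts of copies of $\rho_\la(l_{2n})$. So by Theorem \ref{thm:furstenberg}.{\em i}, with probability tending to $1$ we have $\norm A,\norm B\leq e^{n(\chi+\e)}$ and $\norm{AB},\norm{BA}\geq e^{2n(\chi-\e)}$, hence $4r(AB)\geq e^{2n(\chi-3\e)}$. As $\log r\geq0$ everywhere, the lower bound follows.
\end{proof}

\section{The bifurcation current}\label{sec:current}

\subsection{Definition}
For $g\in G$, the function $\log\norm{g_\la}$ is continuous and psh, being the supremum of $\log\abs{\xi g_\la Z}$ over unit rows $\xi$ and unit columns $Z$. By \eqref{eq:moment}, the function $\chi_n(\la)=\frac1n\int\log\norm{g_\la}d\mu^n(g)$ is also continuous and psh. The sequence $(n\chi_n)$ is subadditive, so $0\leq\chi_n\leq\chi_1$, the limit $\chi$ exists, and $\chi_{2^k}$ decreases to $\chi$. Thus $\chi$ is a non-negative psh function. The complement of the support of $\tbif=dd^c\chi$ is the largest open set on which $\chi$ is pluriharmonic.

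\subsection{The characteristic of a single element}\label{subs:estimate}

\begin{proof}[Proof of Theorem \ref{theo:estimate}]
Take $V$ and $C$ as in Proposition \ref{prop:cancellation}, and fix a holomorphic disk $\varphi$ in $V$. For $g,h\in G$, let $K(g,h)\geq0$ be the average of $c(g_\la,h_\la)$ over $\la=\varphi(e^{i\theta})$. We use three properties. First,
\begin{equation}\label{eq:positive}
H\geq0,
\end{equation}
by the submean inequality. Second, the cancellation at the center $\varphi(0)$ is non-negative and enters $H(gh)$ with a plus sign, so
\begin{equation}\label{eq:super}
H(gh)\geq H(g)+H(h)-K(g,h).
\end{equation}
Third, if $g$ and $h$ are independent random elements of $G$ and one of them has law $\mu^k$ for some $k\geq0$, then Proposition \ref{prop:cancellation} and Fubini's theorem give
\begin{equation}\label{eq:K}
\ee\,K(g,h)\leq C .
\end{equation}

\medskip
\noindent{\bf Step 1.} The average $h_n=\ee\,H(l_n)$ satisfies $h_n\leq nD(\chi)+C$.

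\medskip
Indeed $h_n/n=D(\chi_n)$ tends to $D(\chi)$ by bounded convergence. By \eqref{eq:super} and \eqref{eq:K} we have $h_{n+n'}\geq h_n+h_{n'}-C$, whence $h_{kn}\geq k(h_n-C)$. Divide by $k$ and let $k\to\infty$.

\medskip
\noindent{\bf Step 2.} A random word in which $a$ occurs exactly once.

\medskip
Let $p=\mu^m(a)$ and $n=\lfloor1/p\rfloor$, so that $1/2\leq np\leq1$. Write $l_{nm}=b_n\cdots b_1$, where the blocks $b_j$ are independent with law $\mu^m$. Let $E_j$ be the event that $b_j=a$ and $b_i\neq a$ for all $i\neq j$. These $n$ events are disjoint, and each has probability
\[
p(1-p)^{n-1}\geq p\,(1-1/n)^{n-1}\geq p/3 .
\]
Put $u_j=b_n\cdots b_{j+1}$, $v_j=b_{j-1}\cdots b_1$ and
\[
K_j=K(u_j,av_j)+K(a,v_j).
\]
The variable $K_j$ is non-negative and independent of $b_j$, and $\ee K_j\leq2C$ by \eqref{eq:K}. On $E_j$ we have $l_{nm}=u_jav_j$, so two applications of \eqref{eq:super}, together with \eqref{eq:positive}, show that $H(l_{nm})\geq H(a)-K_j$ there. Consequently
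\[
\ee\big[H(l_{nm})\mathbf 1_{E_j}\big]\geq\frac p3H(a)-\ee\big[K_j\mathbf 1_{\{b_j=a\}}\big]\geq p\Big(\frac{H(a)}3-2C\Big).
\]
Sum over $j$, use \eqref{eq:positive} outside the union of the $E_j$, and compare with Step 1:
\[
np\Big(\frac{H(a)}3-2C\Big)\leq h_{nm}\leq nm\,D(\chi)+C .
\]
Dividing by $np\geq1/2$, we obtain $H(a)/3\leq4C+mD(\chi)/p$.
\end{proof}

\subsection{The support of $\tbif$}

\begin{proof}[Proof of Theorem \ref{theo:support}]
Suppose that every element has constant type on an open set $U$. Then each function $\log r(g_\la)$ is pluriharmonic on $U$. Indeed, either it vanishes identically, or $g_\la$ is loxodromic throughout $U$ and its dominant eigenvalue is locally a non-vanishing holomorphic function. The averages in Lemma \ref{lem:radius} are therefore pluriharmonic on $U$, as locally uniformly convergent series. They lie between $0$ and $\chi_1$, so their limit $\chi$ is pluriharmonic as well. Thus $\supp(\tbif)\subset\mathrm{Bif}$.

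\medskip

Conversely, suppose that $\chi$ is pluriharmonic on a connected open set $U$, and let $g\in G$. It suffices to show that the type of $g_\la$ is locally constant on $U$. Pick a point of $U$, take it as the origin of a chart, and let $\Omega\subset U\cap V$ be a ball centered at $0$, with $V$ as in Theorem \ref{theo:estimate}. For $\la\in\Omega$, the disk $\zeta\mapsto\zeta\la$ satisfies $D(\chi)=0$. Every element of $G$ is charged by some $\mu^m$, so Theorem \ref{theo:estimate} applies to $a=g^k$ and gives
\begin{equation}\label{eq:powers}
\frac1{2\pi}\int_0^{2\pi}\log\norm{g^k_{e^{i\theta}\la}}d\theta\leq\log\norm{g_0^k}+12\,C
\qquad(\la\in\Omega,\ k\geq1).
\end{equation}

If $g_0$ is loxodromic, then so is $g_\la$ for $\la$ near $0$. Otherwise the right hand side of \eqref{eq:powers} is $o(k)$. Since $k\log r(\gamma)\leq\log\norm{\gamma^k}$, the continuous non-negative function $\log r(g_{e^{i\theta}\la})$ has zero average, so $r(g_\la)=1$ for all $\la\in\Omega$. The holomorphic function $\tr^2g_\la$ then takes its values in $[0,4]$, and is constant on $\Omega$. This settles the cases where $g_0$ is elliptic or parabolic, because $g_\la\neq\id$ is an open condition.

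If finally $g_0=\id$, then each $g_\la$, $\la\in\Omega$, is parabolic or the identity, and the right hand side of \eqref{eq:powers} is bounded in $k$. The powers of a parabolic element tend to infinity, so by Fatou's lemma $g_{e^{i\theta}\la}=\id$ for almost every $\theta$. By continuity $g_\la=\id$. Hence $U\subset\mathrm{Stab}$.
\end{proof}

We now allow elementary representations in the family.

\begin{thm}\label{thm:elementary}
The equality $\supp(\tbif)=\mathrm{Bif}$ holds as soon as one representation in the family is non-elementary. In this case every elementary parameter belongs to $\mathrm{Bif}$.
\end{thm}

\begin{proof}
The proof that $\supp(\tbif)\subset\mathrm{Bif}$ did not use non-elementarity. By Theorem \ref{theo:support}, it remains to show that a ball $\Omega$ on which $\chi$ is pluriharmonic contains no elementary parameter.

A non-elementary group contains two loxodromic elements without a common fixed point, and two elements have a common fixed point if and only if their commutator has trace $2$ \cite[\S\S 4.3, 5.1]{beardon}. So we can find $g,h\in G$ such that $g_\la$ is loxodromic at some parameter and the holomorphic function $f(\la)=\tr[g_\la^2,h_\la^2]$ is not identically $2$. At an elementary parameter, either $\rho_\la(G)$ is bounded, or $g_\la^2$ and $h_\la^2$ have a common fixed point and $f(\la)=2$.

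The parameters where $f\neq2$ and $\tr^2g_\la\notin[0,4]$ are thus non-elementary, and they are dense in $\La$. Hence $\chi$ is positive somewhere in $\Omega$, and everywhere in $\Omega$ by the minimum principle. This excludes bounded representations from $\Omega$. So the open set $\Omega\cap\{f\neq2\}$ consists of non-elementary parameters, and it is contained in $\mathrm{Stab}$ by Theorem \ref{theo:support}.

If $f$ took the value $2$ in $\Omega$, it would be non-constant, hence open, and would take a value in $(-2,2)$ at some $\la_1\in\Omega$. The commutator $[g^2,h^2]$ would be elliptic at $\la_1$ and loxodromic at arbitrarily close parameters, contradicting $\la_1\in\mathrm{Stab}$.
\end{proof}

Conjugation by a homeomorphism preserves types, so the elementary parameters are also unstable in the quasiconformal sense. Theorem \ref{thm:elementary} therefore holds with either description of stability, for the families considered in \cite{dd}.

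\section{Further comments}\label{sec:comments}

\subsection{Mass of the bifurcation current}
Normalize $dd^c$ so that $dd^c\log\abs\zeta$ is the unit mass at $0$. By Jensen's formula, Theorem \ref{theo:estimate} can be rewritten as
\[
\int_\dd\log\frac1{\abs\zeta}\;\varphi^*\tbif\;\geq\;\frac{\mu^m(a)}{3m}\,\big(H(a)-12\,C\big).
\]
So one element with a large characteristic gives an explicit lower bound for the weighted mass of $\tbif$ on the disk.

\subsection{The moment condition}
The exponential moment enters only through Proposition \ref{prop:cancellation}. Everywhere else it is enough that $\sup_V\log\norm{g_\la}$ be $\mu$-integrable for small open sets $V$. Theorem \ref{theo:support} thus extends to any measure with this property, generating $G$ as a semigroup, for which the conclusion of that proposition holds.

\end{document}
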